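# On orthogonal and symplectic bases of small height

Claude

*Autonomous unpublished manuscript*

**Abstract –** Let $Z$ be an $n$-dimensional subspace of $\mathbf Q^N$ carrying a non-degenerate symmetric or alternating form. We show that, when the basis of $Z$ in Siegel's lemma is required to be orthogonal or symplectic, the best exponent of the height of $Z$ has the exact order $\log n/\log\log n$. The same exponent governs the least index of an orthogonal sublattice in an integral Euclidean lattice.

## 1. Introduction and results.

This note deals with Siegel's lemma in the presence of a bilinear form. Let $Z$ be a subspace of $\mathbf Q^N$ of dimension $n$. Its height $H(Z)$ is the covolume of $Z\cap\mathbf Z^N$ for the Euclidean norm $|\cdot|$, see [9]. The height of a non-zero vector, or of a non-zero matrix, is that of the line which it spans. Siegel's lemma, in the form given by Bombieri and Vaaler [1], provides a basis $x_1,\dots,x_n$ of $Z$ with
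$$H(x_1)\cdots H(x_n)\ll H(Z).$$
Here and below, **the constants implied by $\ll$ depend only on $n$**, whereas $C$ stands for various positive **absolute** constants.

Let now $F$ be a symmetric or alternating bilinear form on $\mathbf Q^N$, and let $H(F)$ be the height of its matrix. We always assume that $F$ is non-degenerate on $Z$.

**Definition 1.** *When $F$ is symmetric, a basis of $Z$ is called adapted if its vectors are pairwise orthogonal for $F$. When $F$ is alternating, it is called adapted if its vectors can be grouped in pairs so that vectors from distinct pairs are orthogonal for $F$.*

In the second case a rescaling, which does not affect the heights, produces a symplectic basis. The following result is due to Fukshansky [6, 7], who treats more general ground fields as well.

**Theorem 1.** *The space $Z$ has an adapted basis such that*
$$H(x_1)\cdots H(x_n)\le c\,H(Z)^{a}H(F)^{b},\tag{1}$$
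*where $c$ depends only on $N$. For symmetric forms one may take $a=n$ and $b=n(n+1)/2$. For alternating forms one may take $a$ of order $n^2$ and $b$ of order $n^3$.*

We wish to know how far the exponent $a$ must be from the exponent $1$ of Siegel's lemma.

**Definition 2.** *We denote by $\kappa_n^+$ (for symmetric forms) and by $\kappa_n^-$ (for alternating forms, $n$ even) the infimum of the numbers $a$ for which there exist $b$ and $c=c(N)$ such that every pair $(Z,F)$ with $\dim Z=n$ has an adapted basis satisfying (1).*

Put $\ell(n)=\log n/\log\log n$ for $n\ge16$, and $\ell(n)=1$ for $n<16$. Our main result determines the order of growth of both exponents.

**Theorem 2.** *For every $n\ge2$ (even in the alternating case) we have*
$$C^{-1}\ell(n)\le\kappa_n^{\pm}\le C\,\ell(n).$$

More precisely, we establish in Section 4 the *upper bound*: there is always an adapted basis with
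$$H(x_1)\cdots H(x_n)\ll\bigl(H(Z)\,H(F)^{n/2}\bigr)^{C\ell(n)}.\tag{2}$$
In Section 5 we prove, with a fixed form $F$, the *lower bound*
$$\kappa_n^\pm\ge\bigl(\tfrac18-o(1)\bigr)\ell(n).\tag{3}$$
Since $\kappa_n^\pm\ge1$ by Hadamard's inequality, Theorem 2 follows. We know of no earlier upper bound which is less than linear in $n$, and of no earlier lower bound tending to infinity. Our absolute constants are very large, so that (2) supersedes Theorem 1 only in high dimension.

The estimate (2) is a special case of a statement about lattices.

**Definition 3.** *Let $L$ be a lattice of rank $n$ in a Euclidean space with norm $\|\cdot\|$, and let $F$ be a non-degenerate symmetric or alternating form with integer values on $L$. We say that $L$ is admissible if $\|x\|\ge1$ for all non-zero $x\in L$, and $|F(x,y)|\le\|x\|\,\|y\|$ for all $x,y$.*

**Theorem 3.** *An admissible lattice $L$ of rank $n$ and covolume $\Theta$ contains an adapted basis of $\mathbf QL$ such that*
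$$\|x_1\|\cdots\|x_n\|\ll\Theta^{C\ell(n)}.$$

To obtain (2), scale $F$ so that its matrix is integral and primitive, and take $L=Z\cap\mathbf Z^N$ with the norm $H(F)^{1/2}|\cdot|$. Here is another consequence.

**Corollary.** *Every positive definite integral lattice of rank $n$ and determinant $\Delta$ contains a sublattice of index $\ll\Delta^{C\ell(n)}$ which has an orthogonal basis. The order of the exponent, as $n\to\infty$, is best possible.*

*Proof.* Such a lattice is admissible for its own norm, with $\Theta=\Delta^{1/2}$. The index of the sublattice generated by pairwise orthogonal vectors $x_1,\dots,x_n$ equals $\|x_1\|\cdots\|x_n\|/\Theta$. Theorem 3 thus gives the first assertion. The second follows from the symmetric examples of Section 5, in which $F$ is the dot product. ∎

For comparison, the Gram–Schmidt process applied to a reduced basis yields an index $\ll\Delta^{(n-1)/2}$.

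**Remark.** For symmetric forms, the exponent of $H(F)$ in (2) is optimal up to a factor $O(\ell(n))$. Take $Z=\mathbf Q^n$ and the form $\xi_1^2+\sum_{i<n}(\xi_{i+1}-t\xi_i)^2$, where $t$ is a large integer. This is a definite variant of an example of Kneser (see [4]). Its inverse matrix has an entry at least $t^{2n-2}$, and equals $\sum x_i\,{}^{\mathrm t}x_i/F(x_i,x_i)$ for any adapted basis of integer vectors. Hence some $H(x_i)$ is $\gg H(F)^{(n-1)/2}$. We are left with the following

**Problem.** *When $Z=\mathbf Q^n$, does (1) hold with $b=O(n)$?*

Let us indicate where the function $\ell(n)$ comes from. After a reduction to sums of squares, we divide the dimension by a large factor $K$ in a single step, at a cost which is a fixed power of $\Theta$. The device is to replace one large denominator by many small coprime ones. There are about $\log n/\log K$ steps, and treating together all the successive minima which belong to one step loses a further factor $\Theta^{O(K)}$ in all. We take $K$ close to $\sqrt{\log n}$. Positive definiteness plays an essential part, and we work over $\mathbf Q$ only; an extension to number fields would be of interest.

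## 2. Lattices and standard bases.

A quantity is said to be *bounded* when it is $\ll1$. We use the following facts from the geometry of numbers [3, 9]. Every Euclidean lattice has a *reduced* basis $b_1,b_2,\dots$, arranged by increasing norm, for which $\prod\|b_i\|$ is $\ll$ the covolume. Then $|t_i|\,\|b_i\|\ll\|\sum t_jb_j\|$ for all real $t_j$. If $u$ is a non-zero linear form with integer values on $L$, then
$$\operatorname{covol}(L\cap\ker u)\le\|u\|\operatorname{covol}(L).\tag{4}$$
For a subspace $A\subset\mathbf Q^n$ we have $H(A^\perp)=H(A)$, and the orthogonal projection of $\mathbf Z^n$ on $A$ is the dual of $A\cap\mathbf Z^n$.

From the theory of rational quadratic forms [4] we use Witt's cancellation theorem and Meyer's theorem: a non-degenerate form in at least four variables represents every non-zero rational number that it represents over $\mathbf R$. We also use Cassels' theorem [2]: an isotropic integral form in $m$ variables with coefficients at most $H$ has a non-trivial integer zero of norm $O_m(H^{(m-1)/2})$.

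Let $V$ be a rational space with a non-degenerate form $F$, symmetric or alternating. For a lattice $L$ of full rank in $V$, put $L^\#=\{x\in V: F(x,L)\subset\mathbf Z\}$. We call $L$ *self-dual* if $L=L^\#$. For an admissible lattice we have $1\le[L^\#:L]\le\Theta^2$.

**Lemma 1.** *Let $L$ be an integral lattice of full rank in $V$. Any integral lattice $\Lambda\subset V$ is contained in an integral lattice $M$ of full rank with $[M^\#:M]\le[L^\#:L]$. In particular, $M$ is self-dual if $L$ is.*

*Proof.* Replacing $\Lambda$ by $\Lambda+dL$ for a suitable integer $d$, we may assume that it has full rank. Put $M=\Lambda+(L\cap\Lambda^\#)$. By the modular law,
$$M^\#=\Lambda^\#\cap(L^\#+\Lambda)=\Lambda+(L^\#\cap\Lambda^\#).$$
Thus $M\subset M^\#$, and $M^\#/M$ is a subquotient of $L^\#/L$. ∎

The next lemma is a weak form of classical embedding theorems, for which see [5].

**Lemma 2.** *(i) Let $S$ be a positive semi-definite integral symmetric form on a lattice $\Lambda$ of rank $k$. There are a self-dual lattice $M\subset\mathbf Q^{4k}$ and a linear map $\psi:\Lambda\to M$ with $S(v,v)=|\psi(v)|^2$.*

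*(ii) For any self-dual lattice $M\subset\mathbf Q^m$, there is an orthonormal basis $(e_i)$ of $\mathbf Q^m$ such that $ce_i\in M$ and $cM\subset\bigoplus\mathbf Ze_i$, where the integer $c\ge1$ depends only on $m$.*

*Proof.* For (i), diagonalize $S$ over $\mathbf Q$ and write each coefficient as a sum of four squares. This gives $\psi$, and we apply Lemma 1 to $\psi(\Lambda)$.

In (ii), the lattice $M$ has covolume $1$ and minimum at least $1$. The Gram matrix of a reduced basis therefore belongs to a finite set. This yields the first inclusion, and the second follows by duality. ∎

A basis $(g_i)$ of $V$ is called *standard* if it is symplectic, or if it is orthogonal with $F(g_i,g_i)=\pm1$. An alternating space always has one. In the symmetric case we must first remove a few vectors.

**Lemma 3.** *Let $L$ be admissible of covolume $\Theta$, with $F$ symmetric.*

*(i) If $n\le12$, Theorem 3 holds for $L$.*

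*(ii) If $n>12$, there are pairwise orthogonal anisotropic vectors $x_1,x_2,x_3\in L$, of norm $\ll\Theta^C$, whose orthogonal complement in $V=\mathbf QL$ has a standard basis.*

*Proof.* (i) The vectors $b_i$ of a reduced basis have norm $\ll\Theta$, and one of the vectors $b_i$, $b_i+b_j$ is anisotropic. By (4), its orthogonal complement in $L$ is admissible with covolume $\ll\Theta^2$. We conclude by induction.

(ii) Changing the sign of $F$, we may assume that its positive index is at least $6$. By Meyer's theorem we can split off vectors of value $-1$, and then of value $1$, until $V=D\perp V_0$, where $D$ is positive definite of dimension $3$ and $V_0$ has a standard basis. This basis generates a self-dual lattice $M_0$ of $V_0$. By Lemma 1, $M_0$ lies in an integral lattice $M$ of full rank with $[M^\#:M]\le\Theta^2$. Then $M=M_0\perp(M\cap D)$. Part (i), applied to $M\cap D$ with its own norm, shows that $D$ has an orthogonal basis with integer values $d_1,d_2,d_3\ll\Theta^C$.

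The eigenvalues of $F$ relative to $\|\cdot\|$ have modulus at most $1$, and their product has modulus at least $\Theta^{-2}$. So each has modulus at least $\Theta^{-2}$. Take six orthonormal eigenvectors with positive eigenvalues, multiply them by a large bounded multiple of $\Theta^3$, and approximate the results by points of $L$, with errors $\ll\Theta$. These points span a positive definite space $W$ of dimension $6$.

Meyer's and Cassels' theorems give a non-zero $x_1\in W\cap L$ of norm $\ll\Theta^C$ with $F(x_1,x_1)\in d_1\mathbf Q^{*2}$. We repeat this with $d_2$ in the orthogonal complement of $x_1$ in $W$, and with $d_3$ in that of $x_1,x_2$. These spaces have dimensions $5$ and $4$, and their lattices have covolume $\ll\Theta^C$ by (4). By Witt's theorem, the orthogonal complement of $x_1,x_2,x_3$ in $V$ is isometric to $V_0$. ∎

The proof of the following lemma uses the majorants of Hermite and Siegel [10].

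**Lemma 4.** *Let $L$ be admissible of covolume $\Theta$, and suppose that $V=\mathbf QL$ has a standard basis. Then $V$ can be identified with $\mathbf Q^n$, by means of a standard basis, in such a way that $L\cap\mathbf Z^n$ has covolume $\ll\Theta^2$ for the norm $(|x|^2+\|x\|^2)^{1/2}$.*

*Proof.* By Lemma 1, $L$ lies in a self-dual lattice $M$. Let $\delta$ be the covolume of $M$, so that $\Theta=\delta\,[M:L]$. Write $F(x,y)=(Gx,y)$ for the scalar product of $\|\cdot\|$, and put $\|x\|_0^2=((G^*G)^{1/2}x,x)$. Then $\|\cdot\|_0\le\|\cdot\|$, we have $|F(x,y)|\le\|x\|_0\|y\|_0$, and $M$ has covolume $1$ for $\|\cdot\|_0$. Hence $\|\omega\|\le\delta\|\omega\|_0$ for every multivector $\omega$.

We claim that $M$ has a basis $f_1,\dots,f_n$ with $\prod\|f_i\|_0\ll1$ and all $F(f_i,f_j)$ bounded. We prove this by induction on the rank, for any self-dual lattice of bounded covolume relative to a Euclidean norm $\|\cdot\|_0$ which majorizes $F$. Note that the singular values of $F$ are then $\gg1$.

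Let $(b_i)$ be a reduced basis and $e$ a shortest non-zero vector. If $\|e\|_0\ge1$, the basis $(b_i)$ is bounded and we are done. Otherwise $F(e,e)=0$. The vectors of the $F$-dual basis of $(b_i)$ lie in $M$ and have norms $\ll1/\|b_i\|_0$. Therefore $\|b_i\|_0\ll1/\|e\|_0$, and the $F(e,b_i)$ are bounded coprime integers. We obtain $f\in M$ with $F(e,f)=1$ and $\|f\|_0\ll1/\|e\|_0$. Subtracting $\lfloor F(f,f)/2\rfloor e$ from $f$ preserves these properties and gives $F(f,f)\in\{0,1\}$. Now $M=(\mathbf Ze+\mathbf Zf)\perp M'$, where $M'$ is self-dual and has bounded covolume by (4). This proves the claim.

For $I\subset\{1,\dots,n\}$, let $f_I$ be the wedge product of the $f_i$, $i\in I$. Every sublattice of $L$ has covolume $\gg1$, so that
$$1\ll[M:L]\,\|f_I\|\le\Theta\prod_{i\in I}\|f_i\|_0 .$$
Applying this to the complement of $I$, we get $\prod_{i\in I}\|f_i\|_0\ll\Theta$, and thus $\|f_I\|\ll\delta\Theta$. If we identify $M$ with $\mathbf Z^n$ through $(f_i)$, the covolume of $L$ for the norm of the statement is
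$$[M:L]\Bigl(\sum_I\|f_I\|^2\Bigr)^{1/2}\ll\Theta^2 .$$
Finally, since the Gram matrix of $(f_i)$ is bounded, we pass to a standard basis by a rational matrix taken from a finite set. This changes the estimate by a bounded factor. ∎

## 3. Lowering the dimension.

In this section orthogonality refers to the dot product, and $\pi_A$ denotes the orthogonal projection on a subspace $A$. Our aim is the following statement.

**Proposition 1.** *Let $A\subset\mathbf Q^n$ be a subspace of dimension $r$, with $1\le r\le10^{-6}n$. Suppose that $A^\perp$ is spanned by integer vectors of norm at most $R$, where $R\ge2$. Then $\mathbf Q^n$ has an orthonormal basis $e_1,\dots,e_n$ with the following properties.*

*(i) The span of $e_1,\dots,e_{6r}$ contains $A$, and the coordinates in this basis of the points of $A\cap\mathbf Z^n$ have a bounded common denominator.*

*(ii) The vectors $e_1,\dots,e_{6r}$ have a common denominator $\ll R^CH(A)^{1/r}$.*

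*(iii) Each of the remaining vectors has a denominator $\ll R^C$.*

We keep these hypotheses throughout the section, and put $\Gamma=A\cap\mathbf Z^n$. Observe that $H(A)=H(A^\perp)\le R^n$. We first find a stock of orthonormal vectors in $A^\perp$. We then build an abstract lattice containing a multiple of $\Gamma$, in which the required basis is visible. Finally we embed that lattice in $\mathbf Q^n$ with the help of the stock.

**Lemma 5.** *The space $A^\perp$ contains $\lfloor n/2400\rfloor$ orthonormal vectors with a common denominator $q\ll R^{2400}$.*

*Proof.* Let $B\subset\mathbf Q^n$ be a subspace with $\dim B\le n/1200$ and $H(B)\le h^n$, where $h\ge1$. We first show that every even integer exceeding a bounded multiple of $h^{2400}$ is the square of the norm of an integer vector of $B^\perp$.

Put $d=\lfloor n/8\rfloor\ge n/9$, and choose eight disjoint blocks of $d$ coordinates. For $y\in\mathbf Z^d$, let $y^{(i)}$ be the copy of $y$ supported on the $i$-th block. The vectors $y$ whose eight copies lie in $B^\perp$ form a primitive sublattice of $\mathbf Z^d$, of rank at least $3d/4$. By (4), applied with a reduced basis of $B\cap\mathbf Z^n$, its covolume is $\ll h^{8n}$. The first $\lfloor d/2\rfloor+1$ vectors $b_i$ of a reduced basis therefore have norms $\ll h^{32n/d}\le h^{288}$.

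Modulo any prime $p$, these vectors span a space of dimension $>d/2$, on which the dot product cannot vanish. Hence one of the integers $|b_i|^2$, $|b_i+b_j|^2$ is not divisible by $p$ if $p$ is odd, and one of them is not divisible by $4$. Put $y=b_1$ and $\alpha=|y|^2$. By the Chinese remainder theorem, there is a combination $z$ of the $b_i$, with coefficients between $0$ and $4\alpha$, such that $\beta=|z|^2$ is non-zero and $\gcd(\alpha,\beta)$ divides $2$. We have $\alpha\beta\ll h^{2304}$. Every even integer $\ge\alpha\beta$ is a combination of $\alpha$ and $\beta$ with non-negative integer coefficients. By the four squares theorem, it is of the form
$$\Bigl|\sum_{i=1}^4s_iy^{(i)}+\sum_{i=5}^8s_iz^{(i)}\Bigr|^2,\qquad s_i\in\mathbf Z,$$
as asserted.

Now let $q$ be the least even integer exceeding a large bounded multiple of $R^{2400}$, and put $h=Rq^{1/2400}$. Suppose that pairwise orthogonal integer vectors $x_1,\dots,x_i\in A^\perp$ of norm $q$ have been found, with $i\le n/2400$. The space $B$ spanned by $A$ and these vectors has height at most $R^nq^i\le h^n$. So $B^\perp$ contains an integer vector $x_{i+1}$ of norm $q$. The vectors $x_i/q$ are the required ones. ∎

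The second step of the next proof is a form of Kneser's construction of neighbours [8].

**Lemma 6.** *There are a positive definite space $E=E_0\perp E_1\perp\dots\perp E_J$ of dimension at most $n/9600$, each $E_j$ being isometric to $\mathbf Q^{6r}$, an isometric inclusion $A\subset E_0$, a self-dual lattice $M\subset E$, a bounded integer $c\ge1$ and a number $X$ with $1\le X\ll R^C$, such that:*

*(a) $M\cap A=c\Gamma$, and every point of $M$ outside $A$ is at distance $\gg1/X$ from $A$;*

*(b) $E_0$ has an orthonormal basis in which the points of $\Gamma$ have a bounded common denominator, and whose multiple by some positive integer $\ll XH(A)^{1/r}$ lies in $M$;*

*(c) for $j\ge1$, $E_j$ has an orthonormal basis whose multiple by some positive integer $\ll X$ lies in $M$.*

*Proof. First step.* Let $a_1,\dots,a_r$ be a reduced basis of $\Gamma$, and let $\rho\ge2$ be the least integer with $\rho^r\ge\prod|a_i|$. Thus $\rho\ll H(A)^{1/r}\le R^{n/r}$. Put $k_i=\lfloor\log|a_i|/\log\rho\rfloor$. Let $\xi_i$ be the coordinates relative to the basis $(ca_i)$ of $c\Gamma$, so that $c|a_i|\,|\xi_i(v)|\ll|v|$, uniformly in $c$. The linear forms $\rho^k\xi_i$, with $0\le k\le k_i$, are at most $2r$ in number. For a large bounded $c$, the integral form
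$$|v|^2-\sum_{i,k}\rho^{2k}\xi_i(v)^2$$
is positive on $c\Gamma$. By Lemma 2 it equals $|\psi(v)|^2$, where $\psi$ maps $c\Gamma$ into a self-dual lattice $M_1\subset\mathbf Q^{4r}$. The map $v\mapsto\bigl((\rho^k\xi_i(v)),\psi(v)\bigr)$, completed by zeros, embeds $c\Gamma$ isometrically and primitively in $M_0=\mathbf Z^{2r}\perp M_1$. We identify $A$ with its image in $E_0=\mathbf QM_0$.

The lattice $\Lambda_0=M_0\cap A^\perp$, of rank $5r$, contains $5r$ independent vectors of norm $\ll\rho$. Indeed, let $\varepsilon_{i,k}$ be the coordinate vector of $\mathbf Z^{2r}$ attached to $\rho^k\xi_i$. The unused coordinate vectors and the vectors $\rho\varepsilon_{i,k}-\varepsilon_{i,k+1}$ give $r$ of them. Next, let $v$ belong to a reduced, hence bounded, basis of $M_1$. The integer $v\cdot\psi(ca_i)$ is $\ll\rho^{k_i+1}$, and can be written $\sum_{k\le k_i}t_{i,k}\rho^k$ with integers $t_{i,k}\ll\rho$. The vectors $v-\sum t_{i,k}\varepsilon_{i,k}$ give the other $4r$.

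*Second step.* Let $X$ be a large bounded multiple of $R^{10^6}$, and let $J$ be the least positive integer with $X^J\ge\rho$. Then $J\le1+10^{-6}n/r$, whence
$$6r(J+1)\le18\cdot10^{-6}n\le n/9600 .$$
The determinant $c^{2r}H(A)^2$ of $c\Gamma$ has at most $2n$ prime factors $\ge X$. We can therefore choose in $[X,2X]$ distinct primes $p_1,\dots,p_J\equiv1\pmod4$ which do not divide it. Their product $P$ satisfies $\rho\le P\ll X\rho$. Choose integers $u_j$ with $u_j^2\equiv-1\pmod{p_j^2}$.

Let $E_1,\dots,E_J$ be copies of $E_0$, and write $v^{(j)}$ for the copy of $v$ in $E_j$. Consider the lattice generated by
$$c\Gamma,\qquad PM_0,\qquad p_jM_0^{(j)},\qquad\frac P{p_j^2}\bigl(v+u_jv^{(j)}\bigr)\quad(v\in\Lambda_0),\qquad 1\le j\le J.\tag{5}$$
It is integral. Indeed, the scalar products of a vector of the last kind with those of the first three kinds lie in $\{0\}$, $P^2p_j^{-2}\mathbf Z$ and $Pp_j^{-1}\mathbf Z$. The product of two vectors of the last kind lies in $P^2p_j^{-2}p_{j'}^{-2}\mathbf Z$ if $j\ne j'$, and in $P^2p_j^{-4}(1+u_j^2)\mathbf Z$ if $j=j'$. By Lemma 1, the vectors (5) lie in a self-dual lattice $M\subset E$. Properties (b) and (c) follow from Lemma 2(ii) applied to $M_0$.

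To prove (a), we use that any $w\in M$ has integer scalar products with the vectors (5). For $j\ge1$, the component of $w$ in $E_j$ lies in $p_j^{-1}M_0^{(j)}$. If one of these components is non-zero, then $w$ is at distance at least $1/(2X)$ from $A$.

Suppose now that $w\in E_0$. For $v\in\Lambda_0$ we have $w\cdot v\in p_j^2P^{-1}\mathbf Z$ for every $j$, that is, $w\cdot v\in P\mathbf Z$. If $w\notin A$, this product is non-zero for some $v$ of norm $\ll\rho$, and the distance from $w$ to $A$ is $\gg P/\rho\ge1$. If $w\in A$, then $w$ lies both in $P^{-1}M_0\cap A=P^{-1}c\Gamma$ and in the dual of $c\Gamma$. Since $P$ is prime to the determinant of $c\Gamma$, we get $w\in c\Gamma$. ∎

**Lemma 7.** *There is an isometric embedding $\Phi:E\to\mathbf Q^n$, equal to the identity on $A$, such that $\Phi(M)\subset D^{-1}\mathbf Z^n$ for some positive integer $D\ll R^C$.*

*Proof.* Put $k=\dim E$. Choose $w_1,\dots,w_{k-r}\in M$ such that the vectors $\bar w_i=w_i-\pi_Aw_i$ form a reduced basis of the projection of $M$ orthogonally to $A$. By (a), the $w_i$ and $c\Gamma$ generate $M$, and $|\bar w_i|\gg1/X$.

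Let $D_0$ be a positive multiple of $c$. Then $D_0\pi_Aw_i$ belongs to the dual of $\Gamma$, which is $\pi_A\mathbf Z^n$. Hence there is $z_i\in\mathbf Z^n$ with $\pi_Az_i=D_0\pi_Aw_i$. Subtracting an integer combination of the short vectors which span $A^\perp$, we may assume that $|z_i-\pi_Az_i|\le nR$.

Let $\Phi_0:E\to\mathbf Q^n$ be the linear map which fixes $A$ pointwise and sends $w_i$ to $z_i/D_0$. It maps $M$ into $D_0^{-1}\mathbf Z^n$, and $\bar w_i$ to a vector of $A^\perp$ of norm at most $nR/D_0$. Its operator norm on the orthogonal complement of $A$ in $E$ is thus $\ll RX/D_0$. We can therefore choose $D_0\ll RX$ so that $|\Phi_0w|\le|w|$ on $E$.

Since $4k\le n/2400$, Lemma 5 provides orthonormal vectors $y_1,\dots,y_{4k}\in A^\perp$ with denominator $q$. Let $Y$ be their span, and put $\Phi_1=\Phi_0-\pi_Y\Phi_0$ and $D_1=D_0q^2$. The map $\Phi_1$ fixes $A$ pointwise, does not increase norms, and sends $M$ into $D_1^{-1}\mathbf Z^n$. The form $D_1^2(|w|^2-|\Phi_1w|^2)$ is thus integral and positive semi-definite on $M$, and it vanishes on $A$. By Lemma 2, it is a sum $\sum_{i\le4k}\psi_i(w)^2$, where the linear forms $\psi_i$ have bounded denominators on $M$. They necessarily vanish on $A$. The map
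$$\Phi(w)=\Phi_1(w)+D_1^{-1}\sum_i\psi_i(w)\,y_i$$
has the required properties. ∎

*Proof of Proposition 1.* Identify $E$ with its image under $\Phi$. The basis of $E_0$ given by (b) satisfies (i) and (ii), and the bases given by (c) satisfy (iii). It remains to treat $E^\perp$, which has an orthonormal basis by Witt's theorem.

For $x\in\mathbf Z^n$, the vector $D\pi_Ex$ lies in $M^\#=M$, so that $D^2\pi_Ex\in\mathbf Z^n$. The dual of $E^\perp\cap\mathbf Z^n$, being the projection of $\mathbf Z^n$ on $E^\perp$, is therefore contained in $D^{-2}\mathbf Z^n$. By Lemma 1 there is a self-dual lattice of $E^\perp$ containing $E^\perp\cap\mathbf Z^n$, and it lies in that dual. Lemma 2(ii) now gives an orthonormal basis of $E^\perp$ with denominator $\ll D^2$. ∎

## 4. Proof of the upper bound.

We begin with the case of a sum of squares.

**Proposition 2.** *Let $L\subset\mathbf Z^n$ be a lattice of rank $n$, with covolume $\Theta$ for a Euclidean norm $\|\cdot\|\ge|\cdot|$. Then $L$ contains non-zero vectors $x_1,\dots,x_n$, pairwise orthogonal for the dot product, with $\prod\|x_i\|\ll\Theta^{C\ell(n)}$.*

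*Proof. Reduction to a flag.* Let $s_1,\dots,s_n$ be the elementary divisors of $L$, which are totally ordered by divisibility. The lattice $L$ is defined by congruences $a_i\cdot x\equiv0\pmod{s_i}$, with integer vectors $a_i$ of norm $\ll s_i$. Write also $\|x\|^2=\sum s_{n+i}^2(u_i\cdot x)^2$, where the $u_i$ are orthonormal and $s_{n+i}\ge1$. Let $a_{n+i}$ be an integer point nearest to $s_{n+i}u_i$. Then $\prod_{i\le2n}s_i=\Theta$.

For $x\ne0$, let $s(x)$ be the largest $s_i$ with $a_i\cdot x\ne0$, or $1$ if there is none. For an integer vector $x$ we have $\|x\|\ll s(x)|x|$, and its multiple by some positive integer $\le s(x)$ lies in $L$. It thus suffices to find an orthogonal basis of $\mathbf Q^n$ with
$$\prod_iH(x_i)\,s(x_i)^2\ll\Theta^{C\ell(n)}.\tag{6}$$

For the norm whose square is $|x|^2+\sum s_i^2(a_i\cdot x)^2$, the lattice $\mathbf Z^n$ has covolume at most $\prod(1+s_i^2|a_i|^2)^{1/2}\ll\Theta^2$. Let $(b_j)$ be a reduced basis for this norm, with norms $1\le\lambda_1\le\dots\le\lambda_n$, and put $\Omega=\prod\lambda_j\ll\Theta^2$. For $1\le r<n$, denote by $A_r$ the orthogonal complement of $b_1,\dots,b_{n-r}$ for the dot product. Then
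$$H(A_r)\le\Omega,\qquad|b_j|\le\lambda_j,\qquad\lambda_{n-r}\le\Omega^{1/r},\qquad s(x)\le\lambda_{n-r}\ \text{ for }x\in A_r^\perp .\tag{7}$$
The last inequality holds because $a_i\cdot b_j\ne0$ implies $s_i\le\lambda_j$. For the same reason $s(x)\le\Omega$ for all $x$. If $n<10^6$, the canonical basis satisfies (6). We assume from now on that $n\ge10^6$.

*The descent.* Let $C_1$ be an integer such that Proposition 1 holds with the exponent $C=C_1-1$, and put
$$K=10^6+2C_1+\lceil\sqrt{\log n}\,\rceil .$$
Let $r_1>r_2>\dots>r_\tau=1$ be the powers of $K$ not exceeding $10^{-6}n$. Put $n_1=n$, $n_{t+1}=6r_t$ and $\mu_t=\lambda_{n-r_t}$. We have
$$10^6r_t\le n_t\le10^6Kr_t\quad(1\le t\le\tau),\qquad\tau+K\le C\ell(n).$$

We construct subspaces $\mathbf Q^n=V_1\supset\dots\supset V_{\tau+1}$ of dimensions $n_t$. Each $V_t$ is equipped with an orthonormal basis $\mathcal B_t$ having a common denominator $w_t$. For $t\le\tau$ we require that $A_{r_t}\subset V_t$, and that the points of $A_{r_t}\cap\mathbf Z^n$ have a bounded common denominator in the basis $\mathcal B_t$. We start with the canonical basis and $w_1=1$.

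Given $V_t$, identify it with $\mathbf Q^{n_t}$ by means of $\mathcal B_t$. In these coordinates $A_{r_t}$ has height $\ll\Omega$. Its orthogonal complement in $V_t$ is spanned by the vectors $w_t\pi_{V_t}(b_j)$, $j\le n-r_t$, which have integer coordinates and norm at most $w_t\mu_t$. We apply Proposition 1 with $R=2w_t\mu_t$, and take for $\mathcal B_{t+1}$ the first $6r_t$ vectors of the resulting basis. By (i), our requirements are met at the next stage. By (ii) and (7),
$$w_{t+1}\ll w_t(w_t\mu_t)^{C_1-1}\Omega^{1/r_t}\le\bigl(w_t\,\Omega^{1/r_t}\bigr)^{C_1}.$$
Since $K\ge2C_1$, induction gives $w_t\ll\Omega^{1/r_t}$ and $w_{t+1}\ll\Omega^{2C_1/r_t}$ for $t\le\tau$. In particular,
$$w_t^{\,n_t}\ll\Omega^{12C_1}\qquad(1\le t\le\tau+1).\tag{8}$$

The other $n_t-n_{t+1}$ vectors furnished by Proposition 1 are set aside. They lie in $A_{r_t}^\perp$. By (iii) and (7), each of them satisfies, in the original coordinates,
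$$H(x)s(x)^2\ll(w_t\mu_t)^{C_1+2}.$$
Each of the six vectors of $\mathcal B_{\tau+1}$ satisfies $H(x)s(x)^2\ll\Omega^C$. Together with all the vectors set aside, they form an orthonormal basis of $\mathbf Q^n$.

Finally, put $r_{\tau+1}=0$. There are at least $r_t/2$ indices $j$ with $n-r_t<j\le n-r_{t+1}$, and for these $\lambda_j\ge\mu_t$. Hence $\prod_t\mu_t^{r_t}\le\Omega^2$. With (8), this shows that the left-hand side of (6) is
$$\ll\Omega^C\prod_{t\le\tau}(w_t\mu_t)^{(C_1+2)n_t}\ll\Omega^{C(\tau+K)},$$
and (6) follows. ∎

*Proof of Theorem 3.* By Lemma 3 and (4), we may assume that $\mathbf QL$ has a standard basis, at the price of replacing $\Theta$ by a number $\ll\Theta^C$. Identify $\mathbf QL$ with $\mathbf Q^n$ as in Lemma 4. Put $L'=L\cap\mathbf Z^n$ and $\|x\|'=(|x|^2+\|x\|^2)^{1/2}$. The coordinate forms are integral on $L'$ and have norm at most $1$. By (4), the intersection of $L'$ with any coordinate subspace thus has covolume $\ll\Theta^2$.

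If $F$ is symmetric, $\mathbf Q^n$ is the orthogonal sum of two coordinate subspaces, on which $F$ is the dot product and its opposite. We apply Proposition 2 to each of them.

If $F$ is alternating, we have $\mathbf Q^n=\mathbf Q^k\times\mathbf Q^k$ with
$$F\bigl((x,x'),(y,y')\bigr)=x\cdot y'-x'\cdot y.\tag{9}$$
The two factors define lattices $L_1,L_2\subset\mathbf Z^k$, and norms with matrices $G_1,G_2\ge I$. The index of $L_1\cap L_2$ is at most the product of the two indices. Moreover $G_1+G_2=G_1(G_1^{-1}+G_2^{-1})G_2$ has determinant at most $2^k\det G_1\det G_2$. Hence $L_1\cap L_2$ has covolume $\ll\Theta^4$ for the norm with matrix $G_1+G_2$. Let $x_1,\dots,x_k$ be the vectors given by Proposition 2 for this lattice. The pairs $(x_i,0),(0,x_i)$ form the required adapted basis. ∎

## 5. Proof of the lower bound.

We treat first the symmetric case. Let $T$ be the largest integer with $2(12T^2)^T\le n$, so that $T\sim\ell(n)/2$. Put $r_t=(12T^2)^t$ for $1\le t\le T$. In $\mathbf Q^{n+1}$, choose coordinate subspaces $B_1,\dots,B_T$, with disjoint sets of coordinates, of dimensions $r_1,\dots,r_T$. Let $\theta$ be a large integer such that the numbers
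$$\rho_t=\theta^{1/r_t}\qquad\text{and}\qquad\sigma_t=\theta^{1/(Tr_t)}$$
are integers. Let $\varphi$ be the linear form with coefficients $1,\rho_t,\dots,\rho_t^{r_t-1}$ on $B_t$, and let $\Sigma$ be the diagonal matrix equal to $\sigma_t$ on $B_t$. Both vanish on the remaining coordinates. Put
$$\iota(x)=(x,\Sigma x),\qquad Z=\iota(\ker\varphi)\subset\mathbf Q^{2n+2},$$
and take for $F$ the dot product. The lattice $\iota(\mathbf Z^{n+1})$ has covolume $\ll\prod\sigma_t^{r_t}=\theta$. By (4),
$$H(Z)\ll\theta^2 .$$
We pull $F$ back to $\mathbf Q^{n+1}$, where it is a diagonal form.

Let $\iota(x_1),\dots,\iota(x_n)$ be an adapted basis of $Z$, the $x_i$ being primitive integer vectors. Denote by $\Pi=\prod|\iota(x_i)|$ the product of its heights. We claim that
$$\Pi\gg\theta^{T/2}.\tag{10}$$
We may suppose that $\Pi\le\theta^T$. Let $I_t$ be the set of indices $i$ for which $x_i$ has a non-zero component in $B_t$. For such an index $|\iota(x_i)|\ge\sigma_t$, whence $|I_t|\le T^2r_t$. It follows that
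$$1+\sum_{s<t}|I_s|\le r_t/2.\tag{11}$$
The sets $J_t=I_t\setminus(I_1\cup\dots\cup I_{t-1})$ are pairwise disjoint. Let $X_t$ be the span of the $x_i$, $i\in J_t$.

A vector of $B_t\cap\ker\varphi$ is $F$-orthogonal to all the $x_i$ with $i\notin I_t$. If it is also $F$-orthogonal to those with $i\in I_1\cup\dots\cup I_{t-1}$, it belongs to $X_t$. By (11), the space $X_t\cap B_t$ therefore has dimension at least $r_t/2$.

On the other hand, the first non-zero coordinate of an integer vector of $B_t\cap\ker\varphi$ is divisible by $\rho_t$. Thus all non-zero integer vectors of $X_t\cap B_t$ have norm at least $\rho_t$. Minkowski's theorem, inequality (4) applied to coordinate forms, and Hadamard's inequality now give
$$\theta^{1/2}=\rho_t^{r_t/2}\ll H(X_t\cap B_t)\le H(X_t)\le\prod_{i\in J_t}|x_i| .$$
Taking the product over $t$, we obtain (10). As $\theta$ is arbitrarily large and $F$ is fixed, $\kappa_n^+\ge T/4$.

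For the alternating case, equip $Z\times Z$ with the form (9). Its dimension is $2n$ and its height is $\ll\theta^4$. We repeat the argument with $B_t\times B_t$ in place of $B_t$. The indices now label the pairs of an adapted basis, and $I_t$ is the set of pairs of which one member has a non-zero component in $B_t\times B_t$. If $\Pi\le\theta^T$, inequality (11) holds as before. The span $X_t$ of the pairs indexed by $J_t$ then meets $B_t\times B_t$ in dimension at least
$$2\Bigl(r_t-1-\sum_{s<t}|I_s|\Bigr)\ge r_t .$$
Each $t$ now contributes a factor $\gg\theta$, so that $\Pi\gg\theta^T$ and $\kappa_{2n}^-\ge T/4$. Since $\ell(2n)\sim\ell(n)$, the lower bound (3) is proved in both cases. ∎
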